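\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newcommand{\bT}{\boldsymbol{T}}
\newcommand{\bD}{\boldsymbol{D}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Singular Nonsymmetric Macdonald Superpolynomials}
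\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dunkl [\textit{SIGMA} \textbf{17} (2021), 054] constructed nonsymmetric Macdonald superpolynomials and found their norms for generic parameters $(q,t)$. His bilinear form degenerates exactly when some nonconstant polynomial is annihilated by all Dunkl operators, and he asked for these singular parameters and polynomials. We treat all $q$, $t$ that are not both roots of unity. For polynomials with values in any irreducible Hecke algebra module, the singular parameters are given by a hook-length criterion. When $q$ is not a root of unity the singular polynomials are counted by homomorphisms between Weyl modules. For superpolynomials they then form a multiplicity-free module whose isotypes fall into four explicit families. Three families are spanned by specialized Macdonald superpolynomials with explicit labels. The fourth contains a singular polynomial that is not such a specialization.
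\end{abstract}

\section{Introduction}

Nonsymmetric Macdonald polynomials diagonalize the Cherednik operators, which are built from the Hecke algebra $\cH_N(t)$ and a $q$-shift. Baker and Forrester~\cite{BF} introduced the accompanying Dunkl operators. Following Griffeth's work on Jack polynomials~\cite{Gr}, Dunkl and Luque~\cite{DL} let the polynomials take values in an irreducible module $V_\tau$ of $\cH_N(t)$. In~\cite{D21} Dunkl realized the modules of hook shape $\tau=(N-m,1^m)$ in anti-commuting variables. He showed that the resulting superpolynomials are orthogonal for the bilinear form of~\cite{D19a} and computed their norms. These results assume generic parameters. That paper ends with the problem of characterizing the singular values of $(q,t)$ and the corresponding polynomials, and with two examples for $N=5$. (Its other problem, evaluation at special points, was taken up in~\cite{D21b}.)

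The scalar case $\tau=(N)$ was treated by Dunkl~\cite{D05} for Jack polynomials and by Colmenarejo and Dunkl~\cite{CD} for Macdonald polynomials. For other $\tau$ the closest earlier results concern the extreme singular values~\cite{ES,D19a} and singular polynomials with leading term $x_1^k\otimes S$~\cite{D19b}.

Here $q$ and $t$ are only required not to be both roots of unity, apart from the standing condition that $\cH_N(t)$ be semisimple with $t\ne1$. Singular polynomials need a relation between $q$ and $t$, and all such relations are powers of one, $q^rt^e=1$ with $r\ge1$. The integers $r$ and $e$ need not be coprime, and we may assume $e\ge0$. We prove the following.
\begin{itemize}
\item For every $\tau$ the multiplicities of singular polynomials depend only on $e$. For $e\ge2$ they are dimensions of spaces of homomorphisms between Weyl modules (Theorem~\ref{thm:general}). This gives all singular values, and so the exact set on which Dunkl's form is nondegenerate (Corollary~\ref{cor:values}).
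\item For superpolynomials and $e\ge2$, every isotype of singular polynomials is listed, and each occurs once (Theorem~\ref{thm:hook}).
\item In three of the four families the singular polynomials are spanned by Macdonald superpolynomials with explicit labels (Theorem~\ref{thm:M}). This fails in the fourth, which exists only for $e=2$ (Proposition~\ref{prop:counter}).
\end{itemize}

Several ingredients are due to others. The passage to logarithms of the Cherednik operators adapts Lusztig's reduction theorems~\cite{Lus}; see~\cite{VV,Suz} for double affine versions. We use the equivalence of Rouquier and Losev between the Cherednik category $\mathcal O$ and modules over the $q$-Schur algebra, and theorems of James and Mathas and of Bellamy. For $e\ge3$ the homomorphisms into hook Weyl modules can also be read off from Loubert's theorem on Specht modules~\cite{Lou}, by~\cite{DJ}. The Specht module problem for $e=2$ is different and was partly solved by Hudak~\cite{Hud}. The analogue for $GL_n$ in positive characteristic is in~\cite{MS}. Our computation is direct and includes $e=2$. Excluding poles by uniqueness of a spectral vector is the method of~\cite{D05,CD}.

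Section~\ref{s2} recalls the polynomials and relates singularity to the bilinear form. Section~\ref{s3} reduces the problem to Jack polynomials. The singular values and isotypes are found in Section~\ref{s4}, and the polynomials are identified in Section~\ref{s5}. The conclusion states what is left open.

\section{Vector-valued Macdonald polynomials}\label{s2}

\subsection{Operators and spectral vectors}

Throughout, $N\ge2$, the numbers $q,t\in\mathbb C^\times$ are not both roots of unity, and $t^n\ne1$ for $1\le n\le N$. The facts in this subsection are from~\cite{DL,D19a,D21}.

The algebra $\cH=\cH_N(t)$ has generators $T_1,\dots,T_{N-1}$ with the braid relations and $(T_i-t)(T_i+1)=0$. Put $\omega_N=1$ and $\omega_i=t^{-1}T_i\omega_{i+1}T_i$. The module $V_\tau$ has as a basis the set $\cY(\tau)$ of reverse standard Young tableaux of shape $\tau$, and $\omega_iS=t^{c(i,S)}S$. Here $c(i,S)$ is the content (column minus row) of the box containing $i$. Write $c(\tau)$ for the sum of all contents.

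Let $\cP_\tau=\mathbb C[x_1,\dots,x_N]\otimes V_\tau$, with homogeneous components $\cP_{\tau,n}$. For $\tau=(N-m,1^m)$ this is the space $s\cP_{m,0}\cong s\cP_{m+1,1}$ of~\cite{D21}, and the space of all superpolynomials is a direct sum of these. A hook tableau is named by the set $E$ of entries in its first column.

\begin{Definition}
For $p\in\cP_\tau$ let
\begin{gather*}
\bT_ip=(1-t)x_{i+1}\frac{p(x)-p(xs_i)}{x_i-x_{i+1}}+T_ip(xs_i),\qquad
\bw p=T_{N-1}\cdots T_1\,p(qx_N,x_1,\dots,x_{N-1}),\\
\xi_N=\bw\bT_1^{-1}\cdots\bT_{N-1}^{-1},\quad \xi_i=t^{-1}\bT_i\xi_{i+1}\bT_i,\qquad
\bD_N=x_N^{-1}(1-\xi_N),\quad \bD_i=t^{-1}\bT_i\bD_{i+1}\bT_i.
\end{gather*}
Put $\Phi=x_N\bw$ and $\Psi=\bw^{-1}\bD_N$.
\end{Definition}

The $\bT_i$ represent $\cH$, the $\xi_i$ commute, and $\bT_j$ commutes with $\xi_i$ for $j\ne i-1,i$. Also
\begin{equation}\label{rel}
\xi_i\Phi=\Phi\xi_{i+1},\qquad \xi_N\Phi=q\Phi\xi_1,\qquad \Phi\bT_{i+1}=\bT_i\Phi,\qquad \Phi^2\bT_1=\bT_{N-1}\Phi^2 .
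\end{equation}
The relation $\bT_ix_i\bT_i=tx_{i+1}$ gives
\begin{equation}\label{xi}
x_i=t^{N-i}\,\bT_i^{-1}\cdots\bT_{N-1}^{-1}\,\Phi\,\bw^{-1}\,\bT_{N-1}^{-1}\cdots\bT_i^{-1},
\qquad\text{so}\qquad \cP_{\tau,n+1}=\cH\Phi\cP_{\tau,n}.
\end{equation}

For $\alpha\in\mathbb N_0^N$ let $\alpha^+$ be its nonincreasing rearrangement and let
\[
\rk_\alpha(i)=\#\{j:\alpha_j>\alpha_i\}+\#\{j\le i:\alpha_j=\alpha_i\}.
\]
Write $\prec$ for dominance. For $|\beta|=|\alpha|$, $\beta\lhd\alpha$ means that $\beta^+\prec\alpha^+$, or that $\beta^+=\alpha^+$ and $\beta\prec\alpha$. There are invertible $R_\alpha\in\cH$, equal to $1$ for partitions, such that
\begin{equation}\label{tri}
\xi_i(x^\alpha\otimes R_\alpha S)=\zeta_{\alpha,S}(i)\,x^\alpha\otimes R_\alpha S+\sum_{\beta\lhd\alpha}x^\beta\otimes v_\beta,
\qquad \zeta_{\alpha,S}(i)=q^{\alpha_i}t^{c(\rk_\alpha(i),S)}.
\end{equation}
This holds for all parameter values. So the dimension of a generalized eigenspace is the number of labels $(\alpha,S)$ with the given spectral vector.

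If $t$ is fixed and $q$ is an indeterminate, there is a unique eigenfunction $M_{\alpha,S}$ with leading term $x^\alpha\otimes R_\alpha S$ and spectral vector $\zeta_{\alpha,S}$. Let $\lfloor\alpha,S\rfloor$ be the tableau obtained from $S$ by replacing $i$ by $\alpha_i^+$, and put $u(z)=(t-z)(1-tz)/(1-z)^2$. There are two kinds of steps.
\begin{itemize}
\item[(S1)] Let $z=\zeta_{\alpha,S}(i+1)/\zeta_{\alpha,S}(i)$. Then $\big(\bT_i+\frac{t-1}{z-1}\big)M_{\alpha,S}=0$ if $z=t^{\pm1}$. Otherwise, up to a factor $1$ or $u(z)$, it is the Macdonald polynomial with spectral vector $s_i\zeta_{\alpha,S}$. That polynomial has the same tableau $\lfloor\alpha,S\rfloor$.
\item[(S2)] $\Psi M_{\alpha,S}=0$ if $\alpha_N=0$. Otherwise it is a multiple of $M_{\beta,S}$ with $\beta=(\alpha_N-1,\alpha_1,\dots,\alpha_{N-1})$, and $\lfloor\beta,S\rfloor$ is $\lfloor\alpha,S\rfloor$ with one entry lowered.
\end{itemize}

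There is a symmetric bilinear form on $\cP_\tau$, nondegenerate on $V_\tau$, for which the $\bT_i$ and $\xi_i$ are self-adjoint and $\langle\Psi f,g\rangle=(1-q)\langle f,\Phi g\rangle$. The $M_{\alpha,S}$ are orthogonal. For a partition $\lambda$, up to a nonzero constant and powers of $q$ and $1-q$,
\begin{equation}\label{norm}
\|M_{\lambda,S}\|^2=\prod_{i}\prod_{l=1}^{\lambda_i}\big(1-q^lt^{c(i,S)}\big)\prod_{i<j}\prod_{l=1}^{\lambda_i-\lambda_j}u\big(q^lt^{c(i,S)-c(j,S)}\big).
\end{equation}

\subsection{Singular polynomials and the bilinear form}

\begin{Definition}
Let $\Sing(\tau)=\{f\in\cP_\tau:\bD_if=0 \text{ for all } i\}$. Its elements are called \emph{singular}. The pair $(q,t)$ is a \emph{singular value} for $\tau$ if $\Sing(\tau)\ne V_\tau$.
\end{Definition}

\begin{Lemma}\label{lem:sing}
$\Sing(\tau)$ is the largest $\cH$-submodule of $\cP_\tau$ on which $\xi_N=1$. On it $\xi_i=\omega_i$ for all $i$. If it contains $V_\sigma$ in degree $n$, then $q^nt^{c(\tau)-c(\sigma)}=1$.
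\end{Lemma}

\begin{proof}
We have $\bD_if=0$ if and only if $(1-\xi_N)\bT_{N-1}\cdots\bT_if=0$. The elements $T_{N-1}\cdots T_i$, $1\le i\le N$, generate $\cH$ as a left module over $\langle T_1,\dots,T_{N-2}\rangle$, and this subalgebra commutes with $\xi_N$. So $f$ is singular if and only if $(1-\xi_N)\cH f=0$. The $\xi_i$ and $\omega_i$ satisfy the same recursion. Finally, by~\eqref{tri} the only eigenvalue of $\xi_1\cdots\xi_N$ on $\cP_{\tau,n}$ is $q^nt^{c(\tau)}$.
\end{proof}

\begin{Proposition}\label{prop:form}
The form is defined for every $q\ne1$. Its radical is stable under the $\bT_i^{\pm1}$, $\bw^{\pm1}$ and $x_i$, and contains every singular polynomial of positive degree. The form is degenerate if and only if $(q,t)$ is a singular value.
\end{Proposition}

\begin{proof}
Put $h_i=\bT_{N-1}^{-1}\cdots\bT_i^{-1}$. By~\eqref{xi},
\begin{equation}\label{adj}
\langle f,x_ip\rangle=\frac{t^{N-i}}{1-q}\,\langle\Psi h_if,\bw^{-1}h_ip\rangle .
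\end{equation}
Induction on the degree shows that the form has no poles for $q\neq1$. The same identity puts singular polynomials of positive degree in the radical. By adjointness the radical is stable under $\bT_i^{\pm1}$, $\xi_i^{\pm1}$, $\Phi$ and $\Psi$, hence under $\bw^{\pm1}$ and $x_i$. A nonzero element $f$ of least degree in the radical has positive degree and satisfies $\Psi\cH f=0$, so it is singular.
\end{proof}

By Lemma~\ref{lem:sing}, a singular value satisfies a relation $q^at^b=1$ with $a>0$. From now on we assume such a relation. Since $q$ and $t$ are not both roots of unity, there are unique integers $r\ge1$ and $e$ with
\begin{equation}\label{re}
\{(a,b)\in\mathbb Z^2:q^at^b=1\}=\mathbb Z\,(r,e).
\end{equation}
Then $t$ is not a root of unity, and $q^a\in t^{\mathbb Z}$ if and only if $r\mid a$. Also $e=0$ exactly when $q$ is a root of unity.

Replacing each $T_i$ by $-t^{-1}T_i$ identifies $\cP_\tau$ at $(q,t)$ with $\cP_{\tau'}$ at $(q,t^{-1})$, where $\tau'$ is the conjugate partition. It leaves the $\xi_i$ and $\bD_i$ unchanged, transposes all tableaux, and changes the sign of $e$. We therefore assume $e\ge0$.

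\section{Reduction to Jack polynomials}\label{s3}

\subsection{The Jack operators}

Let $V^0_\tau$ be the irreducible $\cS_N$-module of shape $\tau$. Let $\cJ_\tau=\mathbb C[x]\otimes V_\tau^0$, with the diagonal action of $\cS_N$, and define
\begin{gather*}
\mathcal D_i(p\otimes S)=-e\frac{\partial p}{\partial x_i}\otimes S+\sum_{j\ne i}\frac{p-(i,j)p}{x_i-x_j}\otimes(i,j)S,\\
y_i=x_i\mathcal D_i+\sum_{j>i}(i,j),\qquad \phi=x_Ns_{N-1}\cdots s_1 .
\end{gather*}
For $e>0$ this is the standard module of the rational Cherednik algebra with parameter $1/e$. For $e=0$ it is the standard module of the algebra with Planck constant zero. From $[\mathcal D_i,x_j]=-(i,j)$ for $j\neq i$ and $[\mathcal D_i,x_i]=-e+\sum_{j\ne i}(i,j)$ one obtains
\begin{equation}\label{jrel}
\begin{gathered}
y_i=s_iy_{i+1}s_i+s_i,\qquad s_jy_i=y_is_j\quad(j\ne i-1,i),\\
y_i\phi=\phi y_{i+1},\qquad y_N\phi=\phi(y_1-e),\qquad \phi s_{i+1}=s_i\phi,\qquad \phi^2s_1=s_{N-1}\phi^2 .
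\end{gathered}
\end{equation}
The common kernel $\Sing^0(\tau)$ of the $\mathcal D_i$ is the largest $\cS_N$-submodule on which $y_N=0$. The multiplicity of $V_\sigma^0$ in it is $\dim\Hom(\cJ_\sigma,\cJ_\tau)$, where $\Hom$ is taken over the Cherednik algebra.

\subsection{Logarithms of the Cherednik operators}

Let $\Gamma=\{q^at^b:a,b\in\mathbb Z\}$. Let $\mathcal F$ be the product, over $\zeta\in\Gamma^N$, of the rings of holomorphic germs at $\zeta$ in the variables $\xi_1,\dots,\xi_N$. Let $\mathcal M$ be the product of their fraction fields. The group $\widetilde{\cS}_N=\mathbb Z^N\rtimes\cS_N$ is generated by $\cS_N$ and an element $\pi$, with defining relations $\pi s_{i+1}=s_i\pi$ and $\pi^2s_1=s_{N-1}\pi^2$. It acts on $\mathcal F$ and $\mathcal M$: the group $\cS_N$ permutes the variables, $\pi(\xi_{i+1})=\xi_i$, and $\pi(\xi_1)=q^{-1}\xi_N$.

Let $\mathbb A$ be the algebra generated by $\mathcal F$, the $\bT_i$ and $\Phi^{\pm1}$. Its relations are those of $\cH$, the last two relations in~\eqref{rel}, and, for $F\in\mathcal F$,
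\begin{equation}\label{bern}
\Phi F=\pi(F)\Phi,\qquad \bT_iF=s_i(F)\bT_i+(t-1)\xi_i\frac{F-s_i(F)}{\xi_i-\xi_{i+1}} .
\end{equation}
This algebra acts on $\mathbb C[x^{\pm1}]\otimes V_\tau$. Indeed the $\xi_i$ act locally finitely there, with eigenvalues in $\Gamma$, so each $F$ acts through its Taylor series. The relations~\eqref{bern} hold for polynomial $F$. They then hold for all $F$, because on a given vector they involve only finitely many Taylor coefficients.

The Demazure--Lusztig formulas
\[
\bT_i\mapsto t+A_i(s_i-1),\qquad A_i=\frac{\xi_i-t\xi_{i+1}}{\xi_i-\xi_{i+1}},\qquad \Phi\mapsto\pi
\]
define a homomorphism $\mathbb A\to\mathcal M\rtimes\widetilde{\cS}_N$. By the relations, $\mathbb A=\sum_g\mathcal F\,\bT_g$, where the $\bT_g$, $g\in\widetilde{\cS}_N$, are the usual basis elements of the extended affine Hecke algebra. The image of $\bT_g$ is an invertible multiple of $g$ plus shorter terms. So the homomorphism is injective, and we regard $\mathbb A$ as a subalgebra of $\mathcal M\rtimes\widetilde{\cS}_N$.

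Let $\one_k\in\mathcal F$ be the idempotent supported where $\zeta_1\in q^kt^{\mathbb Z}$ and $\zeta_2,\dots,\zeta_N\in t^{\mathbb Z}$. The idempotent $\one=\one_0=\one_r$ commutes with $\cH$. For $0\le k<r$, the labels belonging to $\one_k$ are those with $\alpha\in(k,0,\dots,0)+r\mathbb N_0^N$. Hence
\begin{equation}\label{dim}
\dim\one_k\cP_{\tau,rn+k}=\dim\cP_{\tau,n},\qquad \one\cP_\tau=\bigoplus_n\cQ_n,\quad\text{where }\cQ_n=\one\cP_{\tau,rn}.
\end{equation}

Fix a value of $\log t$. Define $\hat y_i\in\one\mathcal F$ by $t^{\hat y_i}=\xi_i$, taking the branch with $\hat y_i=n$ at $\xi_i=t^n$. Put
\[
\hat s_i=\one\Big(1+\frac{\hat y_i-\hat y_{i+1}-1}{\hat y_i-\hat y_{i+1}}(s_i-1)\Big),\qquad
\eta=s_1\cdots s_{N-1}\pi,\qquad \hat\phi=\pi\eta^{r-1}\one .
\]

\begin{Lemma}\label{lem:hat}
The elements $\hat s_i$, $\hat y_i$, $\hat\phi$ lie in $\one\mathbb A\one$, and $\hat\phi$ is invertible there. They satisfy the relations of $\cS_N$ and~\eqref{jrel}. A subspace of $\cQ_n$ is stable under all $\bT_i,\xi_i$ if and only if it is stable under all $\hat s_i,\hat y_i$. Moreover $\cQ_{n+1}=\cH\hat\phi\cQ_n$.
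\end{Lemma}

\begin{proof}
We have
\[
\hat s_i=\one+G(\hat y_i-\hat y_{i+1})(\bT_i-t),\qquad G(z)=\frac{(z-1)(t^z-1)}{z(t^z-t)} .
\]
Since $t$ is not a root of unity, $G$ is holomorphic and nonzero at every integer. So $\hat s_i\in\mathbb A$. On $\cQ_n$ every element of $\mathcal F$ acts as a polynomial in the $\xi_i$, and also as a polynomial in the $\hat y_i$. This proves the statement about subspaces. The $\hat s_i$ are given by the standard divided difference formula for the graded Hecke algebra. So they satisfy the relations of $\cS_N$ and the first line of~\eqref{jrel}.

On the set where $\zeta_i/\zeta_{i+1}\notin t^{\mathbb Z}$ the function $A_i$ is a unit of $\mathcal F$. So $s_i=1+A_i^{-1}(\bT_i-t)$, restricted to this set, lies in $\mathbb A$ and preserves degrees. The element $\eta$ multiplies the first entry of a spectral vector by $q$ and fixes the other entries. For $0\le k\le r-2$, each $s_i$ in $\eta\one_k$ interchanges an entry in $q^{k+1}t^{\mathbb Z}$ with an entry in $t^{\mathbb Z}$. Hence $\eta\one_k$ and $\eta^{-1}\one_{k+1}$ lie in $\mathbb A$, and $\eta$ maps $\one_k\cP_{\tau,rn+k}$ injectively into $\one_{k+1}\cP_{\tau,rn+k+1}$. This map is bijective by~\eqref{dim}. Since $\pi\one_{r-1}=\one\pi$, the element $\hat\phi$ is invertible in $\one\mathbb A\one$, and by~\eqref{xi}
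\[
\cQ_{n+1}=\one\cH\Phi\cP_{\tau,rn+r-1}=\cH\Phi\one_{r-1}\cP_{\tau,rn+r-1}=\cH\hat\phi\cQ_n .
\]

Finally, $\pi\eta^{r-1}=s_{N-1}\cdots s_1\eta^r$ is the image of $\pi$ under the endomorphism of $\widetilde{\cS}_N$ that multiplies translations by $r$. So it satisfies the same relations with the $s_i$ as $\pi$ does. It sends $\xi_{i+1}$ to $\xi_i$ and $\xi_1$ to $q^{-r}\xi_N=t^e\xi_N$. It therefore sends $\hat y_{i+1}$ to $\hat y_i$ and $\hat y_1$ to $\hat y_N+e$. The second line of~\eqref{jrel} follows.
\end{proof}

\begin{Theorem}\label{thm:transfer}
The multiplicity of $V_\sigma$ in $\Sing(\tau)$ in degree $rn$ equals the multiplicity of $V^0_\sigma$ in $\Sing^0(\tau)$ in degree $n$. There are no singular polynomials in degrees not divisible by $r$.
\end{Theorem}

\begin{proof}
On $\cQ_0=V_\tau$ we have $\hat y_N=0$. So the $\hat y_i$ act there as the Jucys--Murphy elements of the $\hat s_i$, with eigenvalues $c(i,S)$. Hence $\cQ_0\cong V^0_\tau$ as an $\cS_N$-module.

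By Lemma~\ref{lem:hat} the $\hat s_i$ and $\hat\phi$ represent $\widetilde{\cS}_N$. So the operators $\hat x_N=\hat\phi\hat s_1\cdots\hat s_{N-1}$ and $\hat x_i=\hat s_i\hat x_{i+1}\hat s_i$ commute and are permuted by $\cS_N$. Define $\Theta:\cJ_{\tau,n}\to\cQ_n$ by $\Theta(x^\alpha\otimes S)=\hat x^\alpha S$. It intertwines $s_i$ with $\hat s_i$ and $\phi$ with $\hat\phi$.

Since $\cJ_{\tau,n+1}=\mathbb C\cS_N\,\phi\cJ_{\tau,n}$, the relations~\eqref{jrel} show by induction that $\Theta$ intertwines $y_i$ with $\hat y_i$. By the lemma its image is stable under $\cH$ and $\hat\phi$, so $\Theta$ is onto. It is bijective by~\eqref{dim}.

By Lemma~\ref{lem:sing}, $\Sing(\tau)\subset\one\cP_\tau$. An $\cH$-submodule on which $\xi_N=1$ is stable under all $\xi_i$. An $\cS_N$-submodule on which $\hat y_N=0$ is stable under all $\hat y_i$. By Lemma~\ref{lem:hat} these two classes of subspaces of $\cQ_n$ coincide. So $\Theta$ maps $\Sing^0(\tau)$ onto $\Sing(\tau)$. On both sides the isotypes are determined by the content vectors, that is, by the eigenvalues of the $\hat y_i$.
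\end{proof}

\section{Singular values and isotypes}\label{s4}

\subsection{Arbitrary isotype}

For $e\ge2$ let $v=\exp(\pi\sqrt{-1}/e)$, and let $U_v$ be Lusztig's divided power form of quantum $\mathfrak{gl}_N$ over $\mathbb C$. Let $W(\sigma)$ be its Weyl module of highest weight $\sigma$. For a finite-dimensional module $Z$, the space $\Hom(W(\sigma),Z)$ consists of the vectors of weight $\sigma$ killed by all divided powers $X_i^{(k)}$, $k\ge1$, of the raising operators. We use the following results.

\begin{itemize}
\item[(A)] For $e\ge2$, the category $\mathcal O$ of the rational Cherednik algebra with parameter $1/e$ is equivalent to the category of polynomial $U_v$-modules of degree $N$. The equivalence takes $\cJ_\tau$ to $W(\tau)$. This is due to Rouquier~\cite{Rou} for $e\ge3$ and to Losev~\cite{Los1,Los2} for $e=2$. For $e=1$ the category $\mathcal O$ is semisimple~\cite{GGOR}.
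\item[(B)] $W(\tau)$ is irreducible if and only if in each row of $\tau$ either all hook lengths are divisible by $e$ or none is. This is the theorem of James and Mathas~\cite{JM} in characteristic zero, with Weyl modules labeled by highest weight.
\item[(C)] For $e=0$ the graded algebra $\Hom(\cJ_\tau,\cJ_\tau)$ has Hilbert series $\prod_B(1-z^{h(B)})^{-1}$, where $h(B)$ runs over the hook lengths of $\tau$. This is due to Bellamy~\cite[Section~4]{Bel}.
\end{itemize}

\begin{Theorem}\label{thm:general}
Let $\tau$ be any partition of $N$, and let $(r,e)$ be as in~\eqref{re}.
\begin{enumerate}
\item If $e\ge2$, the multiplicity of $V_\sigma$ in $\Sing(\tau)$ is $\dim\Hom(W(\sigma),W(\tau))$. All these copies have degree $r(c(\tau)-c(\sigma))/e$.
\item If $e=1$, then $\Sing(\tau)=V_\tau$.
\item If $e=0$, only the isotype $\tau$ occurs. Its multiplicities in the various degrees have generating function $\prod_B(1-z^{rh(B)})^{-1}$.
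\end{enumerate}
\end{Theorem}

\begin{proof}
Combine Theorem~\ref{thm:transfer} with (A) and (C). The degree in (1) comes from Lemma~\ref{lem:sing}. If $e=0$, an equality $q^at^b=t^{b'}$ forces $b=b'$. Then $\sigma$ and $\tau$ have the same contents by~\eqref{tri}, so $\sigma=\tau$.
\end{proof}

A Weyl module is reducible exactly when it receives a nonzero map from a different Weyl module. So (B) gives the next result, in which we allow both signs of $e$.

\begin{Corollary}\label{cor:values}
The pair $(q,t)$ is a singular value for $\tau$ if and only if~\eqref{re} holds with $r\ge1$ and one of the following is true:
\begin{itemize}
\item $e=0$;
\item $e\ge2$, and some row of $\tau$ has a hook length divisible by $e$ and another that is not;
\item $e\le-2$, and the same holds for some column.
\end{itemize}
For $\tau=(N-m,1^m)$ the second condition says that $m\le N-2$ and that $e\mid N$ or $e\le N-m-1$. The third says that $m\ge1$ and that $e\mid N$ or $|e|\le m$. For all other parameters with $q\ne1$ the bilinear form is nondegenerate.
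\end{Corollary}

\subsection{Isotype $(N-m,1^m)$}

From now on $\tau=(N-m,1^m)$ and $e\ge2$. Congruences are modulo $e$.

\begin{Definition}\label{def:adm}
Let $\sigma$ be a partition of $N$ with $\ell$ parts. Suppose that $\sigma_2\le e$, and that the parts divisible by $e$ are exactly $\sigma_1,\dots,\sigma_a$ for some $a\ge0$. Put
\[
b=\ell-a,\qquad \rho=(\sigma_{a+1},\dots,\sigma_\ell),\qquad d=m+1-a .
\]
Call $\sigma$ \emph{admissible} if it belongs to one of these families:
\begin{itemize}
\item[(I)] $d=b$ and $\rho_2\le1$;
\item[(II)] $d=b-1\ge2$, $\rho_2=1$ and $e\mid N$;
\item[(III)] $d=1<b$ and $\rho_k\equiv-1$ for all $k<b$;
\item[(IV)] $e=2$, $d$ is odd and $3\le d\le b-2$.
\end{itemize}
\end{Definition}

Every admissible partition has $a\le m+1\le\ell$. The partition $\tau$ belongs to family (I) and corresponds to the constants.

\begin{Theorem}\label{thm:hook}
$\Sing(\tau)$ is the direct sum of one copy of $V_\sigma$ for each admissible $\sigma$. This copy has degree $r(c(\tau)-c(\sigma))/e$.
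\end{Theorem}

By Theorem~\ref{thm:general} we must find the highest weight vectors in $W(\tau)$. Let $\mathsf D^k=W((k))$, with divided power basis $g_\gamma$ indexed by weights $\gamma$. Let $\Lambda^n=W((1^n))$, with basis $\theta_J$, $\#J=n$. Write $[k]$ and $\qb nk$ for the balanced $v$-integers and $v$-binomials, and $\varepsilon_J=\sum_{j\in J}\varepsilon_j$. We have $X_i\theta_J=\theta_{s_iJ}$ if $i+1\in J$ and $i\notin J$, and $X_i\theta_J=0$ otherwise. Also
\begin{gather*}
X_i^{(k)}g_\gamma=\qb{\gamma_i+k}{k}g_{\gamma+k\varepsilon_i-k\varepsilon_{i+1}}\qquad(\text{zero if }k>\gamma_{i+1}),\\
X_i^{(k)}(g_\gamma\otimes\theta_J)=X_i^{(k)}g_\gamma\otimes\theta_J+v^{k-1+\gamma_i-\gamma_{i+1}}X_i^{(k-1)}g_\gamma\otimes X_i\theta_J .
\end{gather*}
The weight space $\sigma$ of $\mathsf D^{N-n}\otimes\Lambda^n$ has the basis
\[
b_J=v^{-\sum_{j\in J}(\sigma_{j+1}+\dots+\sigma_\ell)}\,g_{\sigma-\varepsilon_J}\otimes\theta_J,\qquad J\subset\{1,\dots,\ell\},\quad \#J=n .
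\]

The Koszul differential $\partial:\mathsf D^k\otimes\Lambda^n\to\mathsf D^{k-1}\otimes\Lambda^{n+1}$ is the composite of two module maps. The first is $g_\gamma\mapsto\sum_jv^{-\sum_{h>j}\gamma_h}g_{\gamma-\varepsilon_j}\otimes\theta_j$. The second is $\theta_j\otimes\theta_J\mapsto(-v)^{\#\{h\in J:h<j\}}\theta_{J\cup\{j\}}$ for $j\notin J$, and zero for $j\in J$. Thus
\begin{equation}\label{kos}
\partial b_J=v^n\sum_{j\le\ell,\ j\notin J}(-1)^{\#\{h\in J:h<j\}}\,b_{J\cup\{j\}} .
\end{equation}
The same formula holds in every weight space, with $j$ running over the support of the weight, so the complex is exact. By Pieri's rule the kernel of $\partial$ on $\mathsf D^{N-m-1}\otimes\Lambda^{m+1}$ has the character of $W(\tau)$. This tensor product has a Weyl filtration~\cite{Don}, so its highest weight vector generates a copy of $W(\tau)$. That vector is killed by $\partial$. Therefore $W(\tau)$ is this kernel.

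\begin{Lemma}\label{lem:local}
Let $f=\sum_Jc_Jb_J$ and $1\le i<\ell$. Put $(p,s)=(\sigma_i,\sigma_{i+1})$, $z=v^{-2}$ and $\kappa_i=-(z+z^2+\dots+z^p)$. Then $X_i^{(k)}f=0$ for all $k\ge1$ if and only if the following hold for every $J$.
\begin{itemize}
\item[(a)] If $i,i+1\notin J$ and $c_J\ne0$, then $p\equiv-1$ and $s<e$.
\item[(b)] If $i,i+1\in J$ and $c_J\neq0$, then either $s=1$, or $p\equiv0$ and $s\le e$.
\item[(c)] If $i\in J$ and $i+1\notin J$, then $c_{s_iJ}=\kappa_ic_J$. If also $c_J\ne0$, then either $s=1$, or $p\equiv0,-1$ and $s<e$.
\end{itemize}
\end{Lemma}

\begin{proof}
For $1\le k<e$, the binomial $\qb nk$ vanishes if and only if $e$ divides one of $n,n-1,\dots,n-k+1$. Also $\qb ne\ne0$ for $n\ge e$, because its numerator and denominator both have a simple zero at $v$. Hence, for $n\ge0$ and $h\ge1$,
\begin{equation}\label{van}
\qb{n+k}{k}=0\ \text{ for all }1\le k\le h\quad\Longleftrightarrow\quad n\equiv-1\ \text{ and }\ h<e .
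\end{equation}
Case (a) is~\eqref{van} with $(n,h)=(p,s)$. Case (b) is~\eqref{van} with $(n,h)=(p-1,s-1)$, and is vacuous if $s=1$. In case (c) the equations are
\[
\qb{p+k-1}{k}c_J+v^{p+k}\qb{p+k-1}{k-1}c_{s_iJ}=0\quad(1\le k\le s),\qquad
\qb{p+k}{k}c_{s_iJ}=0\quad(1\le k<s).
\]
The first equation with $k=1$ says $c_{s_iJ}=\kappa_ic_J$, and for $s=1$ there is no other.

Let $s\ge2$ and $c_J\ne0$. If $p\equiv0$ then $\kappa_i=0$, and by~\eqref{van} the equations hold exactly when $s<e$. If $p\not\equiv0$ then $c_{s_iJ}\ne0$, and the second set of equations says that $p\equiv-1$ and $s\le e$. In that case both binomials in the first set vanish for $2\le k<e$. For $k=e$ only the second binomial vanishes. So the condition is $s<e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hook}]
Let $f\ne0$ be a highest weight vector of weight $\sigma$ in $\mathsf D^{N-m-1}\otimes\Lambda^{m+1}$. Lemma~\ref{lem:local} shows that $\sigma_{i+1}\le e$ for all $i\ge1$, and that $\sigma_{i+1}=e$ implies $\sigma_i\equiv0$. So $\sigma$ has the form required in Definition~\ref{def:adm}.

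For $i\le a$ and $i<\ell$ we have $\kappa_i=0$, so (a) and (c) force $i\in J$ whenever $c_J\ne0$. If $a=\ell$, then also $\ell\in J$. This follows from (c) with $s=e$ when $\ell\ge2$, and from $J\ne\varnothing$ when $\ell=1$. Conversely, if all $J$ with $c_J\ne0$ contain $\{1,\dots,a\}$, then the conditions with $i\le a$ hold.

So write $J=\{1,\dots,a\}\cup(a+K)$, where $K\subset\{1,\dots,b\}$ and $\#K=d$. For $i>a$ we have $\kappa_i\ne0$. The relations in (c) then have, up to a scalar, the unique solution
\[
c_J=\prod_{k\in K}\beta_k,\qquad \beta_k=\kappa_{a+1}\cdots\kappa_{a+k-1}.
\]
Thus the multiplicity is at most one. All these $c_J$ are nonzero, so the remaining conditions of the lemma say that for $1\le k<b$:
\begin{itemize}
\item $\rho_k\equiv-1$, if $d\le b-2$;
\item $\rho_{k+1}=1$, if $d\ge2$;
\item $\rho_{k+1}=1$ or $\rho_k\equiv-1$, if $1\le d\le b-1$.
\end{itemize}
By~\eqref{kos}, $f$ lies in $W(\tau)$ if and only if
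\begin{equation}\label{alt}
\sum_{i=0}^d(-1)^i\beta_{k_i}^{-1}=0\qquad\text{for all }1\le k_0<\dots<k_d\le b .
\end{equation}
Note that $\kappa_i=1$ exactly when $\sigma_i\equiv-1$. There are five cases.

If $d=b$, then~\eqref{alt} is vacuous, and we obtain (I). If $d=0<b$, then~\eqref{alt} fails.

If $1\le d\le b-2$, then all $\beta_k$ equal $1$, and~\eqref{alt} says that $d$ is odd. For $d=1$ this is (III). For $d\ge3$ we need $\rho_2=1$ and $\rho_2\equiv-1$, so $e=2$, and we obtain (IV).

If $d=b-1=1$, then~\eqref{alt} says $\rho_1\equiv-1$, which is again (III).

If $d=b-1\ge2$, then $\rho=(\rho_1,1^{b-1})$. For $k\ge2$ we have $\beta_k=(-z)^{k-1}(1+z+\dots+z^{\rho_1-1})$. So~\eqref{alt} becomes $z^{1-b}+z^{2-b}+\dots+z^{\rho_1-1}=0$. This says that $e$ divides $\rho_1+b-1\equiv N$, which is (II).
\end{proof}

\section{The singular superpolynomials}\label{s5}

Fix an admissible $\sigma$. For $S\in\cY(\sigma)$ put $\zeta_S=[t^{c(i,S)}]_{i=1}^N$. Let $f_S$ be the singular polynomial with spectral vector $\zeta_S$. It is unique up to a scalar, by Theorem~\ref{thm:hook}.

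\subsection{Labels}

\begin{Definition}\label{def:label}
For $1\le k\le\ell$ let
\[
\mu_k=\frac re\big(\sigma_1+\dots+\sigma_{k-1}+\max(0,k-m-1)\big).
\]
Put $\alpha_i=0$ if $i$ lies in one of the top $m+1$ boxes of the first column of $S$. Otherwise put $\alpha_i=\mu_k$, where $k$ is the row of $S$ containing $i$. Let $E$ be the set of ranks $\rk_\alpha(i)$ of the entries in those $m+1$ boxes. We call $(\alpha(S),E(S))=(\alpha,E)$ the \emph{standard label} of $S$. The partition $\lambda(\sigma)=\alpha(S)^+$ does not depend on $S$.
\end{Definition}

More generally, call $(\beta,F)$ a \emph{label of $S$} if $\zeta_{\beta,F}=\zeta_S$ at the given $(q,t)$. At least one label exists, because $f_S$ does. A label defines a bijection $\psi$ from the boxes of $\tau$ to those of $\sigma$. It sends the box of $F$ containing $\rk_\beta(i)$ to the box of $S$ containing $i$. Put $\delta(B)=c(\psi^{-1}B)-c(B)$. By~\eqref{re}, $\delta(B)\in e\mathbb N_0$, and $\beta_i=r\delta(B)/e$ when $B$ contains $i$. So $\psi$ determines the label.

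For $j\ge1$ call $\psi(1,j+1)$ the $j$th \emph{arm box} and $\psi(j+1,1)$ the $j$th \emph{leg box}. Their contents are at most $j$ and $-j$ respectively, and are congruent to these numbers. For such a box $B$, let $B^-$ be the image of the box preceding $\psi^{-1}B$ in the hook.

Since $F$ is a reverse standard tableau, $\delta(B^-)\le\delta(B)$. If equality holds, then $S$ has a larger entry at $B^-$ than at $B$, and the two boxes lie on adjacent diagonals. In that case $B^-$ is weakly above and weakly left of $B$. If the inequality is strict, then $c(B^-)\ge c(B)+e-1$ for an arm box, and $c(B^-)\ge c(B)+e+1$ for a leg box.

\begin{Lemma}\label{lem:path}
Every label of $S$ has the following properties.
\begin{itemize}
\item[(a)] $B^-$ is never in a lower row than $B$. If both are in row $i\ge2$, then $B$ is an arm box, and $B^-$ is its left neighbor unless $\sigma_i=e$ and $B=(i,1)$.
\item[(b)] $\psi(1,1)=(1,1)$. Row $1$ has no leg box, and each other row has at most one. The function $\delta$ vanishes on row $1$ and is positive on all other arm boxes.
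\item[(c)] If all leg boxes lie in the first $m+1$ rows, then the label is standard.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) A box in row $i$ has content at least $1-i$. A box in a lower row has content at most $e-i-1$. Two boxes in row $i\ge2$ have contents differing by at most $\sigma_i-1\le e-1$. Now apply the alternatives stated before the lemma.

(b) By (a), row $1$ contains $\psi(1,1)$. This box has content at most $0$, so it is $(1,1)$. Leg boxes have negative content, so none lies in row $1$, and by (a) no two share a row. The first $\sigma_1-1$ arm boxes fill the rest of row $1$. The $j$th of them has content at most $j$, hence exactly $j$. Later arm boxes have $j\ge\sigma_1$ and content at most $\sigma_1-2$.

(c) For $2\le i\le m+1$, row $i$ must contain the $(i-1)$st leg box. Its content is at most $1-i$, so it is $(i,1)$. Rows below row $m+1$ have length less than $e$. So by (a) the arm boxes occur row by row, from left to right. Counting them gives $r\delta/e=\mu_k$ on the arm boxes of row $k$.
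\end{proof}

\begin{Lemma}\label{lem:unique}
A label $(\beta,F)$ of $S$ is standard in each of the following cases:
\begin{itemize}
\item[(i)] $\beta$ is a partition;
\item[(ii)] $\sigma_{m+2}\le1$, and $\delta$ vanishes on the leg boxes;
\item[(iii)] $e\ge3$, or $\ell\le m+2$, or $m=0$.
\end{itemize}
\end{Lemma}

\begin{proof}
For $m=0$ there are no leg boxes, so assume $m\ge1$. In each case we apply Lemma~\ref{lem:path}(c).

(i) Here $\delta$ is weakly increasing along the rows and columns of $\sigma$. A leg box in row $i$ has $\delta\le i-2$. An arm box $(i',1)$ has $\delta\ge i'$. So if row $i$ contains a leg box, then neither $(i,1)$ nor $(i-1,1)$ is an arm box. Hence the leg boxes are $(2,1),\dots,(m+1,1)$.

(ii) The last leg box has content $-m$, so it is $(m+1,1)$.

(iii) Suppose first that $\ell\le m+2$ and $\sigma_{m+2}\le1$. All contents are at least $-m-1$, and $e\ge2$. So the last leg box has content $-m$, and we finish as in (ii). This covers families (I) and (II), and the case $e=2$, $\ell\le m+2$.

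There remains family (III) with $e\ge3$. Let $l_i$ be the number of leg boxes in the first $i$ rows. For $m\le i<\ell$ we have $\sigma_1+\dots+\sigma_i\equiv m-i$. So the earliest arm box in row $i+1$, if there is one, has content
\begin{equation}\label{first}
\equiv\sigma_1+\dots+\sigma_i-l_i\equiv m-l_i-i .
\end{equation}
Since $\sigma_{i+1}<e$, Lemma~\ref{lem:path}(a) shows that this is the leftmost arm box in that row. Hence $(i+1,1)$ is a leg box whenever $l_i\not\equiv m$.

Suppose the last leg box lies in row $i+1$, where $i\ge m+1$. Then $l_i=m-1$, so $l_{i-1}$ is $m-1$ or $m-2$. Neither is congruent to $m$, so $(i,1)$ is a leg box and $l_{i-1}=m-2$. As $\sigma_i=e-1\ge2$, the leftmost arm box in row $i$ is $(i,2)$, of content $2-i$. But~\eqref{first}, applied to $i-1$, gives $3-i$. This is a contradiction.
\end{proof}

\subsection{Leading terms and specialization}

\begin{Proposition}\label{prop:lead}
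For every admissible $\sigma$ there is a tableau $S_\sigma\in\cY(\sigma)$ with $\alpha(S_\sigma)=\lambda(\sigma)$ such that, after scaling,
\[
f_{S_\sigma}=x^{\lambda(\sigma)}\otimes E(S_\sigma)+\sum_{\beta\lhd\lambda(\sigma)}x^\beta\otimes v_\beta .
\]
\end{Proposition}

\begin{proof}
Consider the monomials $x^\beta$ occurring in the singular module of isotype $\sigma$. Let $\lambda$ be maximal for dominance among the partitions $\beta^+$. Suppose $\beta^+=\lambda$ and $\beta_i<\beta_{i+1}$, and let $f$ be in the module. By maximality, the coefficient of $x^{s_i\beta}$ in $\bT_if$ is $T_i$ applied to the coefficient of $x^\beta$ in $f$. So $x^\lambda$ itself occurs in some $f_S$.

By~\eqref{tri} its coefficient is a multiple of a tableau $F$ with $\zeta_{\lambda,F}=\zeta_S$. This label is standard by Lemma~\ref{lem:unique}(i). Thus $\lambda(\sigma)$ is the only maximal partition, and the statement follows.
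\end{proof}

To specialize we keep $t$ fixed, write $q_0$ for the given value of $q$, and let $q$ vary. Put $\epsilon=q-q_0$. Call a scalar or a polynomial \emph{regular} if its coefficients are rational functions of $q$ without a pole at $q_0$.

In each degree, let $\Pi_S$ be the projection onto the span of those $M_{\beta,F}$ for which $(\beta,F)$ is a label of $S$. Choose a linear combination of the $\xi_i$ that separates the distinct spectral vectors at $q_0$. The Chinese remainder theorem expresses $\Pi_S$ as a polynomial in this operator with regular coefficients. So $\Pi_S$ preserves regularity, and it specializes to the projection onto the generalized eigenspace for $\zeta_S$.

\begin{Theorem}\label{thm:M}
Suppose $\sigma$ belongs to family (I), (II) or (III). For every $S\in\cY(\sigma)$ the polynomial $M_{\alpha(S),E(S)}$ has no pole at $q_0$, and its value there is singular. These values form a basis of the singular polynomials of isotype $\sigma$.
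\end{Theorem}

\begin{proof}[Proof when $e\ge3$, or $\ell\le m+2$, or $m=0$]
By Lemma~\ref{lem:unique}(iii) the standard label $(\alpha,E)$ is the only label of $S$. So $M_{\alpha,E}=\Pi_S(x^\alpha\otimes R_\alpha E)$ is regular. Its value spans the generalized eigenspace for $\zeta_S$, which contains $f_S$.
\end{proof}

\begin{Example}
Let $N=9$, $m=2$ and $q^rt^3=1$, with $(r,3)$ as in~\eqref{re}. The nonconstant singular polynomials have the isotypes $(6,2,1)$, $(6,1,1,1)$, $(3,3,3)$ and $(3,3,2,1)$. They are generated by $M_{r\lambda,\{7,8,9\}}$, where $\lambda$ is $(2)$, $(3)$, $(2,2,1,1)$ and $(3,2,1,1)$ respectively.
\end{Example}

\subsection{The case $e=2$}

Let $e=2$ and $m\ge1$. A tableau may now have several labels, so we use the norms. For admissible $\sigma$ write $M_\sigma=M_{\lambda(\sigma),E(S_\sigma)}$. Let $\nu(\sigma)$ be the order of vanishing of $\|M_\sigma\|^2$ at $q_0$.

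\begin{Lemma}\label{lem:nu}
We have
\[
\nu(\sigma)=\Big\lfloor\frac{N-m-1}2\Big\rfloor-\Big\lfloor\frac{\sigma_1-1}2\Big\rfloor+\chi,
\]
where $\chi=1$ if $N$ is even and $\ell>m+1$, and $\chi=0$ otherwise.
\end{Lemma}

\begin{proof}
Put $p=\sigma_1$ and $n=N-m-1$. In~\eqref{norm} only factors with $l=rk$ can vanish or have a pole, and $1-q^{rk}t^h$ has a simple zero exactly when $h=2k$. The zero parts of $\lambda(\sigma)$ sit at the contents $-m,\dots,p-1$ of $\tau$. The part at content $j$, for $p\le j\le n$, is $r(j-c_j)/2$, where $c_j\le0$ is the content of the $j$th arm box. Each row below the first has at most one arm box, and $c_{j+1}<c_j$.

Fix $j\ge p$. The pair $(j,j')$ with $p\le j'<j$ contributes $1$ if $j-j'=1$, $-2$ if $j-j'$ is even, and $2$ otherwise. The total over $j'$ is $0$ for $j=p$, and is $(-1)^{j-p+1}$ for $j>p$.

The pairs formed by $j$ and a zero part telescope. Together with the first product in~\eqref{norm} they contribute
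\[
\sum_{h=j-2,\,j-4,\dots,\,c_j}\big(\delta_{h,p}-\delta_{h,p-1}+\delta_{h,0}+\delta_{h,-m-1}-\delta_{h,-m}\big),
\]
with Kronecker deltas. The first two terms cancel the previous total. The third term is $1$ exactly when $j$ is even. The last two terms contribute only for the arm boxes below row $m+1$, where they give $1,-1,1,\dots$ in turn.

So $\nu(\sigma)$ is the number of even $j$ in $[p,n]$, plus $1$ if $\ell-m-1$ is odd. If $\ell>m+1$, then $n-c_n=N+\ell-m-2$ is even. In that case $\ell-m-1$ is odd exactly when $N$ is even.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:M}]
The remaining case is $\sigma=(p,2^{m-1},1^b)$ with $p$ even and $b\ge3$.

It suffices to treat $S=S_\sigma$. Indeed, any two tableaux of shape $\sigma$ are joined by interchanges of $i$ and $i+1$ in boxes whose contents differ by at least $2$. The corresponding steps (S1) are regular and invertible at $q_0$, and they preserve $\psi$.

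Let $\mathcal U$ be the span of the $M_{\beta,F}$ for which the first column of $\lfloor\beta,F\rfloor$ is zero. It contains $M_\sigma$. By (S1) and (S2) it is stable under $\cH$ and $\Psi$. For any admissible $\sigma'$, Lemma~\ref{lem:unique}(ii) shows that $\Pi_{S_{\sigma'}}\mathcal U$ is spanned by $M_{\sigma'}$.

Let $k\ge0$ be least such that $\epsilon^kM_\sigma$ is regular, and let $g\ne0$ be its value. If $g$ is singular, then it is a multiple of $f_{S_\sigma}$. Proposition~\ref{prop:lead} then gives $k=0$, and we are done.

Suppose $g$ is not singular. Apply elements of $\cH$ and the operator $\Psi$ until a nonzero singular polynomial is reached. This gives an operator $h$, in the algebra they generate, with $hg=f_{S_{\sigma'}}$. Here $\sigma'$ is admissible and has smaller degree than $\sigma$. Therefore
\[
\Pi_{S_{\sigma'}}h\,\epsilon^kM_\sigma=C\,M_{\sigma'}
\]
for a scalar $C$. The left side is regular and specializes to $f_{S_{\sigma'}}$. By Proposition~\ref{prop:lead}, $C$ is regular and nonzero at $q_0$, and $M_{\sigma'}$ is regular. Taking adjoints gives
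\[
C\|M_{\sigma'}\|^2=\epsilon^k\langle M_\sigma,h^*M_{\sigma'}\rangle=\epsilon^kC'\|M_\sigma\|^2,
\]
where $C'$ is the coefficient of $M_\sigma$ in the regular polynomial $\Pi_{S_\sigma}h^*M_{\sigma'}$.

By Lemmas~\ref{lem:path}(b) and~\ref{lem:unique}(ii), a nonstandard label $(\beta,F)$ of $S_\sigma$ has fewer zero parts than $\lambda(\sigma)$. So $x^{\lambda(\sigma)}$ does not occur in $M_{\beta,F}$. Hence $C'$ can be read off from the coefficient of $x^{\lambda(\sigma)}$, and it is regular. Thus $\nu(\sigma')\ge\nu(\sigma)$. Since $p$ is even and $\ell>m+1$, Lemma~\ref{lem:nu} gives $\sigma_1'\le p$.

An admissible partition with $m+1$ even parts has the form $(\sigma'_1,2^m)$. This is impossible here, because $N>p+2m$. So $\sigma'_i\le\sigma_i$ for all $i\le\ell$, and $\sigma$ dominates $\sigma'$. Then $c(\sigma')\le c(\sigma)$, so the degree of $\sigma'$ is at least that of $\sigma$. This is a contradiction.
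\end{proof}

Theorem~\ref{thm:M} does not extend to family (IV).

\begin{Proposition}\label{prop:counter}
Let $N=5$, $m=2$ and $q_0t^2=1$. There is an antisymmetric singular polynomial with leading term $x_1^3x_2^2\otimes E$, where $E=\{3,4,5\}$. It is not a multiple of the specialization of any $M_{\beta,F}$.
\end{Proposition}

\begin{proof}
The partition $\sigma=(1^5)$ lies in family (IV), and $\lambda(\sigma)=(3,2,0,0,0)$. This gives existence and the leading term. In view of the leading term, the only candidate for a specialization is $M_\sigma$. Suppose that $M_\sigma$ is regular and that its value is singular.

Let $g=M_{(1,0,0,0,0),E}$. By Theorem~\ref{thm:M}, applied to $(2,2,1)$, it is regular and its value is singular. By Proposition~\ref{prop:form} the value of $p=x_1x_2^2g$ lies in the radical. Apply~\eqref{adj} with $f=M_\sigma$ and $i=1$. The polynomial $\Psi h_1M_\sigma$ is divisible by $\epsilon$, and the value of $\bw^{-1}h_1p$ lies in the radical. So $\langle M_\sigma,x_1^2x_2^2g\rangle$ is divisible by $\epsilon^2$.

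On the other hand $x_1^2x_2^2g$ has leading term $x_1^3x_2^2\otimes E$. So this inner product equals $\|M_\sigma\|^2$, which has a simple zero by Lemma~\ref{lem:nu}. This is a contradiction.
\end{proof}

\section{Conclusion}

For $q$ and $t$ not both roots of unity we have found all singular values, for every isotype $\tau$. For superpolynomials we have found every isotype of singular polynomials, with its multiplicity and degree.

As an illustration take $\tau=(3,1,1)$, the case of the closing examples in~\cite{D21}. The singular values are those with $e\in\{0,\pm2,\pm5\}$ and arbitrary $r$. For $e=5$ the only nonconstant isotype is $(2,1,1,1)$. For $e=2$ there are two, namely $(2,2,1)$ and $(1^5)$. The first example of~\cite{D21} has $r=2$ and gives $(2,1,1,1)$ when $q^2t^5=1$ and $(2,2,1)$ when $qt=-1$. The second example is its conjugate. The isotype $(1^5)$ does not appear there.

Three questions remain open. For family (IV) we have the isotype, degree, spectral vectors and leading exponent, but not an expansion in Macdonald polynomials. For shapes other than hooks, Theorem~\ref{thm:general} reduces the multiplicities to a finite linear problem but gives no list. No bound like the one for hooks is possible: by that theorem and a result of Lyle~\cite{Lyle}, the multiplicities are unbounded for every $e\ge2$ as $\tau$ varies. Finally, the case where $q$ and $t$ are both roots of unity is not treated here.

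\end{document}
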